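# A short proof of Serrin's theorem in convex cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciraolo and Roncoroni proved that, for a class of possibly degenerate quasilinear operators, Serrin's overdetermined problem in a convex cone is solvable only in spherical sectors. We give a short self-contained proof under the same hypotheses. It uses one identity for a divergence-free vector field and one concave cutoff. The same method proves their theorem in space forms. In the Euclidean theorem it also shows that their global Sobolev hypothesis is needed only locally.

## 1. Introduction

### The theorem

Let $N\ge2$, and let $\Sigma\subset\mathbb R^N$ be an open convex cone with vertex at the origin $O$ and with $\partial\Sigma\setminus\{O\}$ smooth. For a bounded domain $\Omega\subset\Sigma$ put
$$
\Gamma_0=\partial\Omega\cap\Sigma,\qquad \Gamma_1=\partial\Omega\setminus\overline{\Gamma_0},\qquad \Omega^*=\Omega\cup\Gamma_0\cup(\Gamma_1\setminus\{O\}).
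$$
Throughout, $\Omega$ is *sector-like*. This means that $\Gamma_0$ and $\Gamma_1$ have positive $(N-1)$-measure, $\Gamma_0$ is a smooth hypersurface, and $\partial\Gamma_0=\overline{\Gamma_0}\cap\partial\Sigma$ is a smooth $(N-2)$-manifold not containing $O$. Near each point of $\Gamma_1$ the sets $\Omega$ and $\Sigma$ coincide. We write $\nu$ for the outer unit normal.

Let $f\in C([0,\infty))\cap C^3((0,\infty))$ satisfy $f(0)=f'(0)=0$, $f''>0$ on $(0,\infty)$, and $f(s)/s\to\infty$ as $s\to\infty$. Then $f'$ is an increasing homeomorphism of $[0,\infty)$. Its inverse is $g'$, where $g$ is the Fenchel conjugate of $f$. Set
$$
a(\xi)=f'(|\xi|)\frac{\xi}{|\xi|},\quad a(0)=0,\qquad\quad \psi(r)=\int_0^r g'(s/N)\,ds .
$$

**Theorem 1** (Ciraolo–Roncoroni [CR, Theorem 1]). *Let $u\in C^1(\Omega^*)\cap W^{1,\infty}(\Omega)$, with $a(\nabla u)\in W^{1,2}(\Omega)$, be a weak solution of $\operatorname{div}a(\nabla u)=-1$ in $\Omega$. Suppose that, for a constant $c$,*
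$$
u=0\ \text{ and }\ \partial_\nu u=-c\ \text{ on }\Gamma_0,\qquad \partial_\nu u=0\ \text{ on }\Gamma_1\setminus\{O\}. \tag{1}
$$
*Then, for some $x_0\in\mathbb R^N$,*
$$
\Omega=\Sigma\cap B_R(x_0),\qquad u(x)=\psi(R)-\psi(|x-x_0|),
$$
*where $R=N|\Omega|/|\Gamma_0|$ and $c=g'(|\Omega|/|\Gamma_0|)$. Either $x_0=O$, or $x_0\in\partial\Sigma$ and $\Omega$ is a half-ball resting on a flat part of $\partial\Sigma$.*

### Previous proofs

Without a cone, the result goes back to Serrin [Se] and Weinberger [W]. Degenerate operators were treated with $P$-functions in [GL, FGK].

For the Laplacian in a convex cone, Pacella and Tralli [PT] gave two proofs, modelled on [W] and on [BNST]. Poggesi [Po, Theorem 2.3] gave a third, based on one integral identity in the line of Payne–Schaefer [PS] and Magnanini–Poggesi [MP].

For general $f$, the simplest proof known to us is that of [CR], which follows [BNST, CS, BC]. See [We] for an anisotropic counterpart. That proof has four main parts:

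1. A Pohozaev identity, obtained by approximating the operator, the solution and the domain.
2. An integral inequality for the second symmetric function of $D(a(\nabla u))$, obtained by differentiating the Neumann condition and using the curvature of hypersurfaces parallel to $\partial\Sigma$.
3. A Newton inequality for nonsymmetric matrices, quoted from [CS].
4. A chain of further integral identities that combines the first three.

### What is new

We work with the **divergence-free** field $Y=-Na(\nabla u)-x$. It is tangent to $\partial\Sigma$, and the theorem amounts to saying that it is constant. Let $P$ be the usual $P$-function, normalized to vanish on $\Gamma_0$. Two one-line computations give
$$
\operatorname{div}\big(u\,(DY)Y+PY\big)=u\operatorname{tr}\big((DY)^2\big). \tag{2}
$$
The right side is nonnegative, and the field on the left has no flux through $\Gamma_0$. This removes parts 1 and 4.

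To control the flux through $\Gamma_1$ we use a **concave cutoff**. This replaces part 2 and needs neither curvature nor boundary values of $DY$. Part 3 reduces to the remark, which also underlies [CS], that $DY$ is similar to a symmetric matrix.

Sections 2 and 3 contain the whole proof. They use only basic calculus of Sobolev functions and no elliptic regularity theory. Section 4 proves the second theorem of [CR], on space forms, in the same way. Section 5 weakens the Sobolev hypothesis of Theorem 1.

For the Laplacian, the integrated form of (2) is essentially the identity of [MP, Po]. Lemma 2(c) below is a weak form of the classical boundary inequality for tangent fields on convex domains [Gr, §3.1]. Our contribution is the direct nonlinear identity (2), the cutoff proof of that inequality, and the resulting short argument. We have not been able to consult the recent preprint arXiv:2612.14529 on stability for the anisotropic $p$-Laplacian, which may contain an identity related to (2).

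## 2. A concave cutoff

Integrals are over $\Omega$ unless indicated, and $(DY)_{ij}=\partial_jY_i$. Let
$$
\mathcal A=W^{1,2}(\Omega)\cap L^\infty(\Omega)\cap C(\Omega^*),\qquad \mathcal A_0=\{w\in\mathcal A:\ w=0\text{ on }\Gamma_0\}.
$$
The class $\mathcal A$ is closed under products and under composition with $C^1$ functions. Call a vector field *tangent* if its components lie in $\mathcal A$ and it is orthogonal to $\nu$ on $\Gamma_1\setminus\{O\}$. Since $\Sigma$ is a cone, the field $x$ is tangent.

Rotate coordinates so that $e_N\in\Sigma$. Then $\Sigma=\{x_N>\gamma(x')\}$, with $\gamma$ convex and Lipschitz on $\mathbb R^{N-1}$. Put
$$
d(x)=x_N-\gamma(x'),\qquad \chi_\varepsilon=\min\{1,d/\varepsilon\}.
$$
The function $\chi_\varepsilon$ is Lipschitz and concave on $\mathbb R^N$. It vanishes on $\partial\Sigma$ and increases to $1$ in $\Sigma$ as $\varepsilon\downarrow0$.

If $w\in\mathcal A_0$, then $\chi_\varepsilon w$ tends to zero at every point of $\partial\Omega$. By truncation and mollification, it is the $W^{1,2}$ limit of a uniformly bounded sequence in $C_c^\infty(\Omega)$. Hence
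$$
\int\chi_\varepsilon w\operatorname{div}F=-\int\nabla(\chi_\varepsilon w)\cdot F\qquad\text{if }F\in L^2(\Omega),\ \operatorname{div}F\in L^1(\Omega). \tag{3}
$$

**Lemma 2.** *Let $Y$ be a tangent field and $w\in\mathcal A_0$.*

(a) $\int|Y\cdot\nabla\chi_\varepsilon|\to0$ *as $\varepsilon\to0$.*

(b) $\int\operatorname{div}(wY)=0$.

(c) *If $w\ge0$ and $\operatorname{div}(wY)$ is bounded, then* $\displaystyle\liminf_{\varepsilon\to0}\int w\,\nabla\chi_\varepsilon\cdot(DY)Y\ge0$.

*Proof.* (a) Extend $Y$ by zero outside $\Omega$. The integral equals
$$
\int_{\mathbb R^{N-1}}\int_0^1\big|Y(x',\gamma(x')+\varepsilon t)\cdot(-\nabla\gamma(x'),1)\big|\,dt\,dx'.
$$
For almost every $x'$, the point $(x',\gamma(x'))$ lies either outside $\overline\Omega$ or in $\Gamma_1\setminus\{O\}$, where $(-\nabla\gamma,1)$ is normal. In both cases the integrand tends to zero. Dominated convergence applies.

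(b) By (3) and (a), $\int\chi_\varepsilon\operatorname{div}(wY)=-\int w\,Y\cdot\nabla\chi_\varepsilon\to0$.

(c) If $\chi$ is smooth and concave on $\mathbb R^N$, then
$$
Y\cdot\nabla(Y\cdot\nabla\chi)=\nabla\chi\cdot(DY)Y+D^2\chi(Y,Y)\le\nabla\chi\cdot(DY)Y .
$$
Multiply by $w$ and integrate by parts, using (b) for the function $w\,Y\cdot\nabla\chi\in\mathcal A_0$. This gives
$$
\int w\,\nabla\chi\cdot(DY)Y\ \ge\ -\int\operatorname{div}(wY)\;Y\cdot\nabla\chi . \tag{4}
$$
The mollifications of $\chi_\varepsilon$ are concave, and their gradients converge boundedly and almost everywhere to $\nabla\chi_\varepsilon$. So (4) holds for $\chi=\chi_\varepsilon$. Its right side then tends to zero by (a). ∎

## 3. Proof of Theorem 1

Put
$$
X=-Na(\nabla u),\qquad Y=X-x,\qquad \Psi(\xi)=\psi(|\xi|).
$$
Both fields are tangent, with $\operatorname{div}X=N$ and $\operatorname{div}Y=0$. The function $\Psi$ is $C^1$ on $\mathbb R^N$. Away from the origin it is $C^2$ with positive definite Hessian, because $\psi',\psi''>0$ on $(0,\infty)$. Since $g'$ inverts $f'$,
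$$
\nabla u=-(\nabla\Psi)(X). \tag{5}
$$

**Step 1. Two signs.** Lemma 2(b), applied to $X$ and $w=\min\{u,0\}$, gives
$$
\int_{\{u<0\}}(Nu+X\cdot\nabla u)=0 .
$$
Since $X\cdot\nabla u\le0$, we get $u\ge0$. Therefore $c\ge0$, and $u>0$ on the open set $U=\{\nabla u\ne0\}=\{X\ne0\}$. This set has full measure in $\Omega$, because $DX=0$ almost everywhere on $\{X=0\}$ while $\operatorname{div}X=N$.

On $U$ we may differentiate (5) weakly, obtaining $-D^2u=G\,(DY+I)$ with $G=(D^2\Psi)(X)$ positive definite. Thus $G\,DY$ is symmetric, and so is $S=G^{1/2}(DY)G^{-1/2}$. Consequently, almost everywhere in $\Omega$,
$$
u>0,\qquad Q:=\operatorname{tr}\big((DY)^2\big)=|S|^2\ge0,\qquad Q=0\ \text{ only if }\ DY=0. \tag{6}
$$

**Step 2. The identity.** Let $R=Nf'(c)$, so that $|X|=R$ on $\Gamma_0$. Then
$$
P:=u+\Psi(X)-\psi(R)\in\mathcal A_0 .
$$
By (5) and the chain rule,
$$
\nabla P=\nabla u-(DX)^T\nabla u=-(DY)^T\nabla u . \tag{7}
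$$
Also, in the sense of distributions,
$$
\operatorname{div}\big((DY)Y\big)=Q. \tag{8}
$$
Indeed, $\partial_i(Y_j\partial_jY_i)=\partial_iY_j\,\partial_jY_i$ for smooth divergence-free fields (summing over $i,j$), and the mollifications of $Y$ are divergence-free and converge in $W^{1,2}_{\rm loc}$. Together, (7) and (8) give (2).

**Step 3. $Y$ is constant.** Apply (3) with $w=u$ and $F=(DY)Y$. By (7) and (8),
$$
\int\chi_\varepsilon\,u\,Q=\int\chi_\varepsilon\,Y\cdot\nabla P-\int u\,\nabla\chi_\varepsilon\cdot(DY)Y .
$$
Let $\varepsilon\to0$. The first integral on the right tends to $\int\operatorname{div}(PY)$, which is zero by Lemma 2(b). The second has nonnegative lower limit by Lemma 2(c), since $\operatorname{div}(uY)=Y\cdot\nabla u$ is bounded. Hence $\int uQ\le0$. By (6), $DY=0$, so $Y$ is a constant, which we call $-x_0$.

**Step 4. The domain.** Now $X=x-x_0$. By (7) $P$ is constant, and it vanishes on $\Gamma_0$. So
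$$
u=\psi(R)-\psi(|x-x_0|).
$$
Let $B=B_R(x_0)$. Since $u\ge0$ and $\Omega$ is open, $\Omega\subset\Sigma\cap B$. Since $\Gamma_0\subset\partial B$, the domain $\Omega$ has no boundary point in the convex set $\Sigma\cap B$. Thus $\Omega=\Sigma\cap B$. The divergence theorem for $X$ gives $N|\Omega|=R|\Gamma_0|$, and $c=g'(R/N)$ by the definition of $R$.

**Step 5. The centre.** Suppose $x_0\ne O$. For $p\in\Gamma_1\setminus\{O\}$, the tangent hyperplane $\Pi_p$ to $\partial\Sigma$ passes through $O$ and misses $\Sigma$. It contains $x_0$, because $Y=-x_0$ is tangent. In particular $x_0\notin\Sigma$.

Choose $q\in\Omega$ off the line through $O$ and $x_0$. The segment $[q,x_0]\subset B\setminus\{O\}$ meets $\partial\Sigma$ at a point $p\in\Gamma_1$. Since $\Pi_p$ contains $p$ and $x_0$ but not $q$, we have $p=x_0$. So $x_0$ is a smooth point of $\partial\Sigma$. Every $\Pi_p$ supports $\Sigma$ at this point and therefore equals $\Pi_{x_0}$. Hence $B\cap\partial\Sigma\subset\Pi_{x_0}$, and $\Omega$ is a half-ball. ∎

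## 4. Space forms

Let $M$ be Euclidean space, hyperbolic space or the open hemisphere, with curvature $K=0,-1,1$ respectively. In polar coordinates $(r,\theta)$ about the pole $O$ the metric is $dr^2+h(r)^2d\theta^2$, with $h(r)=r$, $\sinh r$ or $\sin r$. Put $H(r)=\int_0^rh$.

Let $\Sigma=\{r>0,\ \theta\in\omega\}$ be a convex cone over a domain $\omega\subset\mathbb S^{N-1}$, smooth away from $O$. Let $\Omega\subset\Sigma$ be sector-like, with compact closure in $M$.

**Theorem 3** ([CR, Theorem 2]). *If $u\in C^1(\Omega^*)\cap W^{1,\infty}(\Omega)\cap W^{2,2}(\Omega)$ satisfies $\Delta u+NKu=-1$ and (1), then $\Omega=\Sigma\cap B_R(x_0)$ for a geodesic ball $B_R(x_0)$, and*
$$
u=\frac{H(R)-H(\operatorname{dist}(\cdot,x_0))}{N\,h'(R)} .
$$

The proofs in [CR] and [AFSS] combine a maximum principle for $P$ with a Pohozaev identity. The one in [CR] is written under additional regularity assumptions. Again a divergence-free field makes both tools unnecessary.

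*Proof.* The case $K=0$ is contained in Theorem 1, so let $K=\pm1$.

**Coordinates.** We use the global coordinates $x=h(r)\theta$, in which $\Sigma$ is a Euclidean cone (intersected with the unit ball if $K=1$). The symbols $\nabla$, $\Delta$, $\operatorname{div}_M$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ now refer to $M$. The symbols $D$, $\operatorname{div}$ and the dot product remain Euclidean.

Put $V=h'(r)>0$. The functions $x_1,\dots,x_N,V$ are the ambient coordinates of the sphere or hyperboloid, so each solves
$$
\nabla^2\ell=-K\ell\,I. \tag{9}
$$
Taking $\ell=x_i$ gives, for any vector field $W$,
$$
\nabla_WW=(DW)W+K|W|^2x. \tag{10}
$$
Since $x$ is tangent to $\partial\Sigma$, the second fundamental form of $\partial\Sigma$ has the same sign in both metrics. So the Euclidean cone is convex (see the remark after the proof). Tangency of a field does not depend on the metric, and Section 2 applies. The volume element is $d\mu=dx/V$, so $\operatorname{div}_MW=V\operatorname{div}(W/V)$. Hence (3) and Lemma 2(b) also hold with $\operatorname{div}_M$ and $d\mu$.

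**Positivity.** The tangent field $W=V\nabla u-u\nabla V=V^2\nabla(u/V)$ has $\operatorname{div}_MW=-V$. With $w=\min\{u/V,0\}$, Lemma 2(b) gives
$$
\int(V^2|\nabla w|^2-Vw)\,d\mu=0 .
$$
So $u\ge0$. The function $u$ is smooth in $\Omega$, and an interior zero would be a minimum with $\Delta u=-1$. Thus $u>0$ in $\Omega$.

**The identity.** Put $v=u+K/N$, so that $\Delta v=-NKv$. Define
$$
Y=V\nabla v-v\nabla V,\qquad E=\nabla^2v+KvI,\qquad P=\tfrac12\big(|\nabla v|^2+Kv^2-c^2-K/N^2\big).
$$
Then $Y$ is tangent, $\operatorname{div}_MY=0$, $P\in\mathcal A_0$ and $\nabla P=E\nabla u$. The Ricci identity gives
$$
\operatorname{div}_ME=\nabla\Delta v+(N-1)K\nabla v+K\nabla v=0.
$$
By (9), for every vector $W$,
$$
\nabla_WY=V\,EW+\langle W,\nabla V\rangle\nabla v-\langle W,\nabla v\rangle\nabla V. \tag{11}
$$
So the symmetric part of $\nabla Y$ is $VE$, and $\operatorname{div}_M(EY)=V|E|^2$. Moreover, (10) and (11) give $V\,EY=(DY)Y+T$, where $T$ is a combination of $x$, $\nabla v$ and $\nabla V$ with coefficients in $\mathcal A$. In particular $T$ is tangent. By (3),
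$$
\int\chi_\varepsilon uV|E|^2\,d\mu=-\int\chi_\varepsilon\operatorname{div}_M(PY)\,d\mu-\int\frac{u}{V^2}\,D\chi_\varepsilon\cdot\big((DY)Y+T\big)\,dx .
$$
The function $\operatorname{div}(uY/V^2)=V^{-1}Y\cdot D(u/V)$ is bounded. By Lemma 2, the right side therefore has upper limit at most $0$. Hence $E=0$.

**The domain.** A solution of (9) on a connected open set is determined by its value and gradient at one point, as one sees by integrating along geodesics. So $v$ is a linear combination of $x_1,\dots,x_N,V$, and it extends to a solution of (9) on $M$.

Let $x_0$ maximize $u$ on $\overline\Omega$. Then $u(x_0)>0$, so $x_0\in\Omega\cup\Gamma_1$. We claim that $\xi:=\nabla u(x_0)$ vanishes. If $x_0\ne O$, this follows from maximality and the Neumann condition. If $x_0=O$, pass to the limit in the Neumann condition along each ray of $\partial\Sigma$. This shows that $\xi$ lies in every tangent hyperplane of the cone. So $\xi$ lies in $\overline\Sigma$, the intersection of the tangent half-spaces, and maximality gives $|\xi|^2=\partial_\xi u(O)\le0$.

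Let $\rho=\operatorname{dist}(\cdot,x_0)$ and $A=Kv(x_0)$. Integrating (9) along geodesics from $x_0$, and using $h'=1-KH$, we find
$$
v=v(x_0)h'(\rho),\qquad u=u(x_0)-AH(\rho).
$$
Since $u=0$ on $\Gamma_0$, we have $A>0$, the distance $\rho$ equals a constant $R$ on $\Gamma_0$, and $Ah'(R)=1/N$. This gives the formula for $u$. It also gives $R<\pi/2$ when $K=1$, so $B_R(x_0)$ is geodesically convex. So is $\Sigma$, being an intersection of half-spaces $\{x\cdot e<0\}$ with totally geodesic boundaries. As in Step 4, $\Omega=\Sigma\cap B_R(x_0)$. ∎

*Remark on convexity.* In space forms, [CR] defines convexity by $\mathrm{II}\ge0$ on $\partial\Sigma$. For $N\ge3$ this implies ordinary convexity of the Euclidean cone, by the following standard argument. The distance to $\partial\Sigma$ is concave in $\overline\Sigma$ near $\partial\Sigma\setminus\{O\}$ [GT, Lemma 14.17]. So the condition $[p,q]\subset\Sigma$ is open and closed among the pairs $(p,q)\in\Sigma^2$ with $O\notin[p,q]$. These pairs form a connected dense set, because the other pairs have codimension $N-1\ge2$.

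For $N=2$ the form $\mathrm{II}$ vanishes away from $O$, and convexity means, as usual, an opening angle at most $\pi$. Some such restriction is necessary: for angles near $2\pi$, a half-disc resting on one side of $\Sigma$ need not be all of $\Sigma\cap B_R(x_0)$.

## 5. Interior Sobolev regularity suffices

It is stressed in [CR] that the condition $a(\nabla u)\in W^{1,2}(\Omega)$ is delicate at the boundary. The cutoff argument can do without it there.

**Proposition 4.** *Theorem 1 remains true if one assumes only $a(\nabla u)\in W^{1,2}_{\rm loc}(\Omega)$.*

By [CM, Theorem 2.1], solutions with right-hand side in $L^2_{\rm loc}$ satisfy this local condition whenever $tf''(t)/f'(t)$ lies between two positive constants. For these operators, which include every $p$-Laplacian with $1<p<\infty$, the hypothesis on $a(\nabla u)$ can therefore be deleted.

*Proof.* The proofs of Lemma 2(a) and (b) still apply to $X$ and $Y$, whose divergences are bounded. So (6), (7) and (8) hold, and only Step 3 needs a new argument.

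Weak comparison on balls $B_r(z)\subset\Omega$ gives $u\ge\psi(r)-\psi(|x-z|)$ there. Thus $u>0$ in $\Omega$, and a ball touching $\Gamma_0$ shows that $c>0$. For fixed $\delta>0$, the set $L_s=\Omega\cap\{d>\delta,\ u<2s\}$ therefore lies within distance $O(s)$ of $\Gamma_0$. Since $P$ is continuous and vanishes on $\Gamma_0$, we get $s^{-1}\int_{L_s}|P|\to0$ as $s\to0$.

Let $\beta_s(t)=\min\{1,(t/s-1)_+\}$, and set
$$
u_s=\int_0^u\beta_s(t)\,dt,\qquad \eta=\frac1\varepsilon\int_0^{\min\{d,\varepsilon\}}\beta_\delta(t)\,dt,\qquad w=\beta_\delta(d)\,u_s .
$$
The functions $\eta u_s$, $\eta\beta_s(u)$ and $w$ are Lipschitz with compact support in $\Omega$, and $u_s\nabla\eta=w\nabla\chi_\varepsilon$. Test (8) with $\eta u_s$ and use (7). Then integrate by parts and apply (4), which for compactly supported $w$ needs only local regularity. With $m(\varepsilon)=\int|Y\cdot\nabla\chi_\varepsilon|$, we obtain
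$$
\begin{aligned}
\int\eta u_sQ&=\int\eta\beta_s(u)\,Y\cdot\nabla P-\int w\,\nabla\chi_\varepsilon\cdot(DY)Y\\
&\le-\int P\,Y\cdot\nabla\big(\eta\beta_s(u)\big)+\int(Y\cdot\nabla w)(Y\cdot\nabla\chi_\varepsilon)\\
&\le C\Big(\frac1s\int_{L_s}|P|+\frac{m(2\delta)}{\varepsilon}+m(\varepsilon)\Big),
\end{aligned}
$$
where $C$ is independent of $s,\delta,\varepsilon$. Let $s\to0$, then $\delta\to0$, then $\varepsilon\to0$. Lemma 2(a) and Fatou's lemma give $\int uQ\le0$. So $Y$ is constant, and Steps 4 and 5 apply unchanged. ∎
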